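\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\G}{\mathcal{G}^m}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\St}{\mathcal{S}}

\begin{document}

\title[The Mumford--Shah Problem of Arbitrary Order]{The Mumford--Shah Problem of Arbitrary Order as a Limit of Thin Stripes, with an Application to Quantitative Photoacoustic Tomography}
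\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free discontinuity problems, higher order equations, thin stripes, $\Gamma$-convergence, edge detection, quantitative photoacoustics}
\subjclass[2020]{Primary 49J45; Secondary 49Q20, 35J40, 35R30}

\begin{abstract}
We prove that the Mumford--Shah functional of order $m$ has a minimizer with a closed edge set, for every order and in every dimension. This functional is the $\Gamma$-limit of the thin stripe functionals used in topological gradient methods if and only if the contrast $\kappa$ and the size $\ve$ of the stripes satisfy $\kappa=o(\ve^{4m-2})$. For a piecewise smooth function perturbed by noise of size $\delta$, and for $1\le j<m$, the minimizers locate the jumps of the derivatives up to order $j$ with the optimal accuracy $\delta^{1/j}$. As an application, we recover the interfaces of piecewise constant coefficients in Quantitative Photoacoustic Tomography.
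\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the variational detection of the discontinuities of a function $f$ and of its \emph{derivatives}. Given a bounded domain $\Omega\subset\R^n$ and an order $m\ge1$, we consider the functional
\begin{equation}\label{eq:E}
\mathcal E(K,u):=\frac12\int_\Omega (u-f)^2\,dx+\frac\alpha2\int_{\Omega\setminus K}|\nabla^m u|^2\,dx+\beta\,\Hn(K),
\end{equation}
where $K$ is relatively closed in $\Omega$ and $u\in H^m_{\rm loc}(\Omega\setminus K)$. For $m=1$ this is the functional of Mumford and Shah \cite{MS}. For $m=2$ it is the functional of Blake and Zisserman \cite{BZ}, with equal weights for jumps and creases.

Aspri, Beretta, Scherzer and Muszkieta \cite{ABSM} proposed to detect such discontinuities in the plane by means of finitely many stripes of length $2\ve$ and width $2\ve^2$. Their functional is
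\begin{equation}\label{eq:Jintro}
\J_\ve(u,\St):=\frac12\int_\Omega (u-f)^2\,dx+\frac\alpha2\int_\Omega v_\St|\nabla^m u|^2\,dx+2\beta\ve\,\#\St,\qquad u\in H^m_0(\Omega),
\end{equation}
where $\St$ is a family of stripes, $v_\St=\kappa$ on the stripes, and $v_\St=1$ elsewhere. They computed the topological gradient for the insertion of one stripe, and obtained from it algorithms that work well for $m=2,3$. Their work leaves three questions open. What do the minimizers of $\J_\ve$ converge to? Does the limit problem have piecewise smooth solutions? Do these solutions find the edges of $f$? We answer them as follows, for every $m\ge1$ and $n\ge2$.

First, \emph{the functional \eqref{eq:E} attains its minimum} for every $f\in L^\infty(\Omega)$, at a pair whose set $K$ is rectifiable and satisfies
\[
c\rho^{n-1}\le\Hn(K\cap B_\rho(x))\le C\rho^{n-1}
\]
for $x\in K$ and small $\rho$ (Theorem \ref{th:existence}).

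Second, \emph{the functionals $\J_\ve$ $\Gamma$-converge to the clamped weak form of \eqref{eq:E} if and only if}
\begin{equation}\label{eq:threshold}
\kappa=o(\ve^{4m-2}).
\end{equation}
In this case minimizers converge to minimizers and, in the plane, the stripes themselves converge to the edge set. If instead $\kappa/\ve^2\to\infty$, and in particular if $\kappa$ is fixed, the minimizers lose their stripes in the limit (Theorem \ref{th:gamma}).

Third, \emph{the minimizers find the edges}. Let $f$ differ by at most $\delta$ from a piecewise smooth function that has a jump in some derivative of order at most $j<m$ along a set $\Sigma$. If $j\ge1$ and $\alpha,\beta$ are suitably chosen, then $K$ and $\Sigma$ lie within distance
\[
C\delta^{1/j}
\]
of each other away from $\partial\Omega$, and no method has a better rate (Theorem \ref{th:edges}). The choice of $\beta$ selects the order $j$.

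For $m=1$, the existence of minimizers is the theorem of De Giorgi, Carriero and Leaci \cite{DCL}. Much more is known in that case; see \cite{AFP} and the recent preprint \cite{OAI} on the planar regularity conjecture. Still for $m=1$, the approximation by small balls is due to \cite{GMS}, the approximation by stripes to \cite{BGMS}, and the asymptotic recovery of edges to Richardson \cite{Ri}. See also \cite{GMeS} for the detection of vertices by topological derivatives. For $m=2$, Carriero, Leaci and Tomarelli constructed weak minimizers \cite{CLT96} and, in the plane, strong ones \cite{CLT97}; elliptic approximations were studied in \cite{AFM}. We know of no existence or approximation theorem for \eqref{eq:E} with $m\ge3$ and $n\ge2$.

The difficulty is that the energy controls none of the derivatives of orders $1,\dots,m-1$, and that truncation is not available, so that there is no a priori bound for a minimizer. We encode $u$ in the field of its Taylor polynomials, and we replace truncation by a Whitney type construction (Lemma \ref{le:repair}). This step is modeled on the inequalities for functions with small jump sets in linearized elasticity \cite{CCF,CFI,CCI,CCS}. We then run the decay scheme of \cite{DCL} with constants that do not depend on the weight of the fidelity term. This uniformity yields the localization of the edges.

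Our motivation for going beyond $m=2$ comes from \emph{Quantitative Photoacoustic Tomography} (qPAT). When the absorption and diffusion coefficients are piecewise constant, their interfaces appear as jumps of the measured energy or of its first or second derivatives \cite{NS,BMNS}. The natural order is therefore $m=3$. We show that the minimizers recover all interfaces with accuracy $\delta^{1/2}$, and that a second choice of the parameters singles out those of the absorption (Corollary \ref{co:qpat}).

The paper is organized as follows. Section \ref{sec:notation} fixes the notation and the weak formulation. Section \ref{sec:small} treats functions with a small singular set. In Section \ref{sec:existence} we prove the existence of minimizers, and in Section \ref{sec:asymptotic} we study the limit of thin stripes. Section \ref{sec:edges} is devoted to edge detection and to qPAT. An approximation lemma is proved in the Appendix.

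\section{Notation and main assumptions}\label{sec:notation}

\begin{assumption}[Data]
The integers $n\ge2$ and $m\ge1$ are fixed, $\Omega\subset\R^n$ is a bounded Lipschitz domain, $f\in L^\infty(\Omega)$ and $\alpha,\beta>0$. The regularity of $\partial\Omega$ is needed only in Section \ref{sec:asymptotic} and in the Appendix.
\end{assumption}

\begin{description}
\item[Polynomials] $\Pol$ is the space of polynomials on $\R^n$ of degree less than $m$. For every ball $B$, every $p\in\Pol$ and every measurable $G\subset B$ with $|G|\ge a|B|$,
\begin{equation}\label{eq:remez}
\int_B p^2\le C_a\int_G p^2 .
\end{equation}
This follows by scaling and compactness, since the zero set of a nonzero polynomial is negligible.

\item[Function spaces] For a bounded open set $A$, the space $GSBV^2(A)$ consists of the real measurable functions $T$ whose truncations belong to $SBV_{\rm loc}(A)$, whose approximate gradient $\nabla T$ is in $L^2(A)$, and whose jump set $J_T$ has finite $\Hn$-measure. Vector valued functions are treated componentwise. Inclusions between jump sets are meant up to $\Hn$-null sets.

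\item[Constants] In Sections \ref{sec:small}, \ref{sec:existence} and \ref{sec:edges}, $C$ depends only on $n$ and $m$ unless otherwise indicated. In Section \ref{sec:asymptotic} it is only required to be independent of $\ve$.
\end{description}

We use the following standard facts; see \cite[Sections 3.11, 4.1 and 4.5]{AFP} and \cite[Section 2]{DFT}.
\begin{enumerate}[(F1)]
\item $GSBV^2(A)$ is a vector space. The set $J_T$ is countably rectifiable, with normal $\nu$, and the traces of $T$ on it are finite $\Hn$-a.e. If $E$ has finite perimeter, then $\chi_ET\in GSBV^2(A)$, with jump set in $J_T\cup\partial^*E$. If $a$ is smooth and bounded and $T\nabla a\in L^2$, then $aT\in GSBV^2(A)$. If $K$ is relatively closed, $\Hn(K)<\infty$, $T\in H^1_{\rm loc}(A\setminus K)$ and $\nabla T\in L^2$, then $T\in GSBV^2(A)$ and $J_T\subset K$.
\item Let $|\xi|=1$. On almost every line $\ell$ parallel to $\xi$, the function $T$ is of class $H^1$ on each component of $(\ell\cap A)\setminus J_T$, with derivative $\nabla T\,\xi$, and it jumps at each point of $\ell\cap J_T$. For open $A'\subset A$, the integral of $\#(\ell\cap J_T\cap A')$ over these lines is $\int_{J_T\cap A'}|\nu\cdot\xi|\,d\Hn$.
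\item (Ambrosio's theorem.) Let $T_k\in GSBV^2(A;\R^N)$ be bounded in measure, with $\|\nabla T_k\|_{L^2}+\Hn(J_{T_k})$ bounded. Then a subsequence converges a.e.\ to some $T\in GSBV^2(A;\R^N)$, the gradients converge weakly in $L^2$, and $\Hn(J_T\cap A')\le\liminf\Hn(J_{T_k}\cap A')$ for every open $A'\subset A$.
\end{enumerate}

\begin{definition}\label{de:G}
A function $u\in L^2(A)$ belongs to $\G(A)$ if there are measurable functions $u_\gamma$, $|\gamma|\le m$, with $u_0=u$, such that the \emph{Taylor field}
\[
T_u(x):=\sum_{|\gamma|<m}u_\gamma(x)\frac{(\,\cdot-x)^\gamma}{\gamma!}\in\Pol
\]
belongs to $GSBV^2(A;\Pol)$ and its approximate derivatives are
\begin{equation}\label{eq:dT}
\partial_iT_u(x)=\sum_{|\gamma|=m-1}u_{\gamma+e_i}(x)\frac{(\,\cdot-x)^\gamma}{\gamma!},\qquad i=1,\dots,n.
\end{equation}
The \emph{singular set} of $u$ is $S_u:=J_{T_u}$.
\end{definition}

Condition \eqref{eq:dT} says that $\partial_iu_\gamma=u_{\gamma+e_i}$ in the approximate sense. Hence the $u_\gamma$ are determined by $u$, and two functions that agree on a measurable set have the same $u_\gamma$ a.e.\ on it. We write $\nabla^ju$ for the tensor of the approximate derivatives of order $j$. Thus $S_u$ is the set on which one of $u,\nabla u,\dots,\nabla^{m-1}u$ jumps, and $|\nabla T_u|$ is comparable to $|\nabla^mu|$.

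The weak form of \eqref{eq:E} is
\begin{equation}\label{eq:F}
\F(u):=\frac12\int_\Omega(u-f)^2+\frac\alpha2\int_\Omega|\nabla^mu|^2+\beta\,\Hn(S_u),\qquad u\in\G(\Omega).
\end{equation}
By (F1), if $\mathcal E(K,u)<\infty$, then
\begin{equation}\label{eq:weakstrong}
u\in\G(\Omega),\qquad S_u\subset K,\qquad \F(u)\le\mathcal E(K,u).
\end{equation}
We denote by $\G_0(\Omega)$ the set of functions whose extension by zero belongs to $\G$ in a ball containing $\overline\Omega$. The \emph{clamped} functional $\F_0$ is given on $\G_0(\Omega)$ by \eqref{eq:F}, with $S_u\subset\overline\Omega$ the singular set of the extension. We set $\F_0=+\infty$ on the rest of $L^1(\Omega)$.

\begin{definition}
A function $u\in\G(\Omega)$ is a \emph{local minimizer} if $\F(u)\le\F(w)$ for every $w\in\G(\Omega)$ that equals $u$ outside a compact subset of $\Omega$. Its \emph{edge set} $K(u)$ is the support in $\Omega$ of the measure $\Hn\llcorner S_u$.
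\end{definition}

The minimizers of $\F$ and of $\F_0$ are local minimizers.

\begin{definition}[Stripes]
Let $0<\ve<1$ and $0<\kappa\le1$. A \emph{stripe} is the open $\ve^2$-neighborhood of an $(n-1)$-dimensional cube of side $2\ve$, in any position. For a finite family $\St$ of stripes with union $K_\St$, we set $v_\St=\kappa$ on $K_\St$, $v_\St=1$ elsewhere, and
\[
\J_\ve(u,\St):=\frac12\int_\Omega (u-f)^2+\frac\alpha2\int_\Omega v_\St|\nabla^m u|^2+\beta(2\ve)^{n-1}\#\St,\qquad u\in H^m_0(\Omega).
\]
We denote by $\mu_\St$ the measure that gives mass $(2\ve)^{n-1}$ to the center of each stripe.
\end{definition}

For $n=2$ this is \eqref{eq:Jintro}. The functional $\J_\ve$ has a minimizer by the direct method, because the energy bounds the number of stripes and their positions can be confined to a compact set.

\section{Functions with a small singular set}\label{sec:small}

We begin with a Poincar\'e inequality that holds outside an exceptional set.

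\begin{lemma}\label{le:poincare}
There is $\theta=\theta(n,m)>0$ with the following property. Let $B$ be a ball of radius $r$, let $u\in\G(B)$, and let $M:=\Hn(S_u)\le\theta r^{n-1}$. Then there are $G\subset B$ and $p\in\Pol$ such that
\[
|B\setminus G|\le CrM\le10^{-n}|B|,\qquad \int_G|u-p|^2\le Cr^{2m}\int_B|\nabla^mu|^2,\qquad \int_Bp^2\le C\int_Bu^2.
\]
\end{lemma}

\begin{proof}
By (F2) and \eqref{eq:dT}, for almost every pair $(x,y)\in B\times B$ such that the segment $[x,y]$ misses $S_u$,
\[
|u(y)-T_u(x)(y)|^2=\big|\big(T_u(y)-T_u(x)\big)(y)\big|^2\le Cr^{2m}\int_0^1|\nabla^mu(x+t(y-x))|^2\,dt.
\]
The integral of the right-hand side over $B\times B$ is at most $Cr^{2m}|B|\int_B|\nabla^mu|^2$. To see this, change variables in $y$ when $t\ge\frac12$ and in $x$ when $t<\frac12$. For fixed $z=y-x$, the set of $x$ such that $[x,x+z]$ meets $S_u$ has measure at most $|z|M$. So the pairs whose segment meets $S_u$ have measure at most $CrM|B|$.

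By Chebyshev's inequality we can choose $x$ such that the set $G$ of the $y$ whose segment misses $S_u$ satisfies $|B\setminus G|\le CrM$, and the second estimate holds with $T_u(x)$ in place of $p$. We fix $\theta$ so small that $CrM\le10^{-n}|B|$. Finally, let $p$ be the orthogonal projection of $u$ onto $\Pol$ in $L^2(G)$. This preserves the second estimate, and the third follows from \eqref{eq:remez}.
\end{proof}

The next lemma removes the singularities by changing $u$ on small balls. It is important that the two estimates in \eqref{eq:repair} hold separately.

\begin{lemma}\label{le:repair}
There is $\eta_0=\eta_0(n,m)>0$ with the following property. Let $u\in\G(B_1)$ and $M:=\Hn(S_u)\le\eta_0$. Then there are a countable union of balls $U\subset B_1$, with radii satisfying $\sum_i\rho_i^{n-1}\le CM$, and a function $\bar u\in H^m(B_{1/2})$, such that $\bar u=u$ a.e.\ in $B_{1/2}\setminus U$ and
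\begin{equation}\label{eq:repair}
\int_{B_{1/2}}|\nabla^m\bar u|^2\le C\int_{B_1}|\nabla^mu|^2,\qquad \int_{B_{1/2}}\bar u^2\le C\int_{B_1}u^2 .
\end{equation}
In particular, $|U|\le CM^{n/(n-1)}$.
\end{lemma}

\begin{proof}
Call a ball $B_\rho(y)\subset\R^n$ \emph{heavy} if $\Hn(S_u\cap B_\rho(y))>\theta\rho^{n-1}$. Heavy balls have radius at most $(\eta_0/\theta)^{1/(n-1)}$, which is as small as we wish. Set
\[
r(x):=\sup\Big\{\big(2\rho-\tfrac1{10}|x-y|\big)_+:\ B_\rho(y)\text{ is heavy}\Big\},
\]
with $r=0$ if no ball is heavy. The function $r$ is $\frac1{10}$-Lipschitz, and no ball $B_\rho(x)$ with $\rho\ge r(x)$ is heavy. The set $\{r>0\}$ is the union of the balls $B_{20\rho}(y)$ with $B_\rho(y)$ heavy. By Vitali's lemma it is covered by balls $B_{100\rho_i}(y_i)$, where the $B_{\rho_i}(y_i)$ are heavy and disjoint. Hence $\sum_i\rho_i^{n-1}\le M/\theta$. We let $U$ be the union of those $B_{100\rho_i}(y_i)$ that meet $B_{1/2}$.

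\textit{Construction at scale $s$.} For small $s>0$ let $r_s:=\max(r,s)$. Choose a maximal family of points $x_i\in\overline B_{1/2}$ such that the balls $B_{r_i/5}(x_i)$, $r_i:=r_s(x_i)$, are disjoint. Put $D_i:=B_{r_i}(x_i)$ and $D_i^*:=B_{4r_i}(x_i)\subset B_1$. Since $r_s$ is $\frac1{10}$-Lipschitz, the balls $B_{r_i/2}(x_i)$ cover $\overline B_{1/2}$ and the $D_i^*$ have bounded overlap. Moreover, if $D_i$ meets $D_k$, then $r_k\le\frac{11}9r_i$ and $D_k\subset D_i^*$. Let $(\varphi_i)$ be a smooth partition of unity on $B_{1/2}$, subordinate to $(D_i)$, with $|\nabla^j\varphi_i|\le Cr_i^{-j}$ for $j\le m$.

The balls $D_i^*$ are not heavy, so Lemma \ref{le:poincare} provides $G_i\subset D_i^*$ and $p_i\in\Pol$. If $D_i$ meets $D_k$, then $G_i\cap G_k$ contains at least half of $D_k$. By \eqref{eq:remez},
\[
\int_{D_k}|p_i-p_k|^2\le Cr_k^{2m}\int_{D_i^*\cup D_k^*}|\nabla^mu|^2 .
\]
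Define $u_s:=\sum_i\varphi_ip_i$. On $D_k\cap B_{1/2}$ we have $\nabla^mu_s=\nabla^m\sum_i\varphi_i(p_i-p_k)$. The equivalence of norms on $\Pol$ and the bounded overlap give the first estimate of \eqref{eq:repair} for $u_s$. The second follows from the last estimate of Lemma \ref{le:poincare}.

\textit{Passage to the limit.} Along a sequence $s\to0$, the functions $u_s$ converge weakly in $H^m(B_{1/2})$ to some $\bar u$, which satisfies \eqref{eq:repair}. If $D_i$ meets $B_{1/2}\setminus U$, where $r=0$, then $r(x_i)\le r_i/10$ and hence $r_i=s$. For these indices the sets $D_i^*\setminus G_i$ have total measure at most $CsM$. On the rest of $B_{1/2}\setminus U$, the integral of $|u_s-u|^2$ is at most $Cs^{2m}\int_{B_1}|\nabla^mu|^2$. Thus $u_s\to u$ in measure on $B_{1/2}\setminus U$.
\end{proof}

In particular, a function in $\G$ is of class $H^m_{\rm loc}$ in every open set in which its singular set is $\Hn$-negligible. We also obtain a substitute for the interpolation inequality.

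\begin{lemma}\label{le:interpolation}
Let $u\in\G(B_h)$ and $M:=\Hn(S_u)$. There is a set $\omega\subset B_h$, of perimeter at most $CM$ and of measure at most $ChM$, such that
\[
\sum_{j=0}^mh^{2j}\int_{B_{h/2}\setminus\omega}|\nabla^ju|^2\le C\int_{B_h}\big(u^2+h^{2m}|\nabla^mu|^2\big).
\]
\end{lemma}

\begin{proof}
By scaling we may take $h=1$. If $M>\eta_0$, let $\omega=B_{1/2}$. Otherwise let $\omega=U$, and apply the usual interpolation inequality to the function $\bar u$ of Lemma \ref{le:repair}.
\end{proof}

\begin{lemma}\label{le:compact}
Let $u_k\in\G(A)$, with $\|u_k\|_{L^2}+\|\nabla^mu_k\|_{L^2}+\Hn(S_{u_k})$ bounded. Then there is $u\in\G(A)$ such that, along a subsequence, $T_{u_k}\to T_u$ a.e., $u_k\to u$ in $L^1(A)$, $\nabla^mu_k\rightharpoonup\nabla^mu$ in $L^2(A)$, and
\[
\Hn(S_u\cap A')\le\liminf_k\Hn(S_{u_k}\cap A')\qquad\text{for every open }A'\subset A.
\]
Consequently, $\F$ and $\F_0$ attain their minima.
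\end{lemma}

\begin{proof}
Cover a compact subset of $A$ by balls of radius $h/2$ whose doubles lie in $A$ and have bounded overlap. By Lemma \ref{le:interpolation}, outside sets of measure $O(h)$ the fields $T_{u_k}$ are bounded in $L^2$ on this compact subset, by a constant that depends on $h$ but not on $k$. Hence they are bounded in measure, and (F3) applies. The relation \eqref{eq:dT} is linear and passes to the weak limit. The functions $u_k(x)=T_{u_k}(x)(x)$ converge a.e.\ and are bounded in $L^2$, so they converge in $L^1$.
\end{proof}

\section{Existence and regularity of minimizers}\label{sec:existence}

For $w\in\G(\Omega)$ and a Borel set $A\subset\Omega$ we write
\[
\Phi(w;A):=\int_A\big(w^2+\alpha|\nabla^mw|^2\big)+\beta\,\Hn(S_w\cap A).
\]
Let $u$ be a local minimizer. Adding a smooth function does not change the singular set, so
\begin{equation}\label{eq:EL}
\int_\Omega u\varphi+\alpha\nabla^mu\cdot\nabla^m\varphi=\int_\Omega f\varphi\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
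\end{equation}
If $w=u$ outside a compact subset of $A$, minimality gives
\begin{equation}\label{eq:quasi}
\Phi(u;A)\le C\Phi(w;A)+C\|f\|^2_{L^\infty(A)}|A|.
\end{equation}
Taking $w=0$ in $B_t(x)$ and letting $t\uparrow\rho$, we find
\begin{equation}\label{eq:upper}
\Phi(u;B_\rho(x))\le C\beta\rho^{n-1}\qquad\text{if }B_\rho(x)\subset\Omega\text{ and }\rho\|f\|^2_{L^\infty(B_\rho(x))}\le\beta.
\end{equation}

\subsection*{Decay of the energy}
For $\lambda>0$ we set
\[
\langle u,\varphi\rangle_\lambda:=\int\nabla^mu\cdot\nabla^m\varphi+\lambda u\varphi,\qquad E_\lambda(u;A):=\int_A|\nabla^mu|^2+\lambda u^2.
\]
The constants in the next lemma do not depend on $\lambda$.

\begin{lemma}\label{le:replace}
For every $\tau\in(0,\frac18]$ there is $\eta\in(0,\eta_0]$ with the following property. Let $\lambda>0$, and let $u\in\G(B_1)$ satisfy $E_\lambda(u;B_1)\le1$, $\Hn(S_u)\le\eta$ and
\begin{equation}\label{eq:approxEL}
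|\langle u,\varphi\rangle_\lambda|\le\eta\,(1+\lambda)^{1/2}\|\varphi\|_{C^m}\qquad\text{for all }\varphi\in C_c^\infty(B_{1/2}).
\end{equation}
Let $\bar u$ be given by Lemma \ref{le:repair}. Then there are an interval $(t_1,t_2)\subset(\tau,2\tau)$ of length at least $\tau^{n+1}/4$ and a function $w\in H^m(B_{1/2})$ such that
\[
w=\bar u\ \text{ outside }B_{t_1},\qquad E_\lambda(w;B_{t_2})\le C\tau^n.
\]
\end{lemma}

\begin{proof}
Write $\bar u=g+z$, where $z\in H^m_0(B_{1/2})$ and $(-\Delta)^mg+\lambda g=0$ in $B_{1/2}$. By orthogonality and \eqref{eq:repair},
\[
E_\lambda(g;B_{1/2})+E_\lambda(z;B_{1/2})=E_\lambda(\bar u;B_{1/2})\le C.
\]

\textit{Estimate of $g$.} The function $g(x)\cos(\lambda^{1/(2m)}s)$ is annihilated by $(-\Delta_x)^m+(-\partial_s^2)^m$, an elliptic operator in $n+1$ variables that does not depend on $\lambda$. Interior estimates give $\sup_{B_{1/4}}g^2\le C\int_{B_{1/2}}g^2$. The same holds for the derivatives of $g$ of order $m$. Hence
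\begin{equation}\label{eq:g}
E_\lambda(g;B_{2\tau})\le C\tau^n.
\end{equation}

\textit{Estimate of $z$.} We claim that $\|z\|_{H^{m-1}}\to0$ as $\eta\to0$, uniformly in $u$ and $\lambda$. Consider sequences with $\eta_k\to0$, $\lambda_k\to\lambda\in[0,\infty]$ and $z_k\rightharpoonup z$ in $H^m_0(B_{1/2})$. If $\lambda=\infty$, then $z=0$, because $\lambda_k\int z_k^2\le C$. If $\lambda<\infty$, we use that $\bar u_k=u_k$ outside a set whose measure tends to zero. For each test function $\varphi$, \eqref{eq:approxEL} gives
\[
\langle z_k,\varphi\rangle_{\lambda_k}=\langle\bar u_k,\varphi\rangle_{\lambda_k}=\langle u_k,\varphi\rangle_{\lambda_k}+o(1)\to0.
\]
So $\langle z,z\rangle_\lambda=0$, and again $z=0$. Rellich's theorem proves the claim.

\textit{Definition of $w$.} Divide $B_{2\tau}\setminus B_\tau$ into $\lceil\tau^{-n}\rceil$ annuli of equal width. One of them, $A=B_{t_2}\setminus B_{t_0}$, satisfies $E_\lambda(\bar u;A)\le C\tau^n$. Let $t_1=(t_0+t_2)/2$, and let $\zeta$ be a cutoff function equal to $1$ on $B_{t_0}$ and supported in $B_{t_1}$. Set $w:=\zeta g+(1-\zeta)\bar u$. The terms of $\nabla^mw$ in which $\zeta$ is differentiated contain only derivatives of $z$ of order less than $m$. Therefore
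\[
E_\lambda(w;B_{t_2})\le CE_\lambda(g;B_{2\tau})+CE_\lambda(\bar u;A)+C_\tau\|z\|^2_{H^{m-1}}.
\]
For small $\eta$ this is at most $C\tau^n$, by \eqref{eq:g} and the claim.
\end{proof}

We apply this lemma to both the sharp and the discrete problem.

\begin{proposition}\label{pr:density}
There is $\eta_1=\eta_1(n,m)\in(0,1)$ such that the following holds whenever $B_\rho(x)\subset\Omega$ and $\rho\|f\|^2_{L^\infty(B_\rho(x))}\le\eta_1\beta$.
\begin{enumerate}[(a)]
\item If $u$ is a local minimizer and $x\in K(u)$, then $\Hn(S_u\cap B_\rho(x))\ge\eta_1\rho^{n-1}$.
\item If $n=2$, $(u,\St)$ minimizes $\J_\ve$ and $x\in K_\St$, then
\[
\int_{B_\rho(x)}\big(u^2+\alpha v_\St|\nabla^mu|^2\big)+2\beta\ve\,\#\{\text{stripes meeting }B_\rho(x)\}\ge\eta_1\beta\rho.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
All balls are centered at $x$, and $F:=\|f\|_{L^\infty(B_\rho)}$. In case (a), let $M(r):=\Hn(S_u\cap B_r)$ and $\Phi(r):=\Phi(u;B_r)$. In case (b), let $M(r)$ be $2\ve$ times the number of stripes meeting $B_r$, and let $\Phi(r)$ be the left-hand side of the asserted inequality with $r$ in place of $\rho$.

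We claim that there are $\tau\le\frac18$, $\eta>0$ and $C_1$, depending only on $n$ and $m$, such that for $r\le\rho$
\begin{equation}\label{eq:decay}
M(r)\le\eta r^{n-1}\quad\Longrightarrow\quad\Phi(\tau r)\le\tfrac12\tau^{n-1}\Phi(r)+C_1F^2r^n.
\end{equation}
The number $\tau$ is fixed at the end, and $\eta$ is small depending on $\tau$. Taking $C_1\ge1/\eta$, we may assume that $F^2r^n<\eta\Phi(r)$. We rescale $B_r$ to the unit ball, multiply the functions by $(\alpha r^{n-2m}/\Phi(r))^{1/2}$, and set $\lambda=r^{2m}/\alpha$. Then $E_\lambda$ of a rescaled function is the volume part of its $\Phi$-energy, divided by $\Phi(r)$.

\textit{Proof of \eqref{eq:decay} in case (a).} By \eqref{eq:EL}, the rescaled function satisfies \eqref{eq:approxEL} with $C\eta^{1/2}$ in place of $\eta$. So Lemma \ref{le:replace} applies for small $\eta$. For $t\in(t_1,t_2)$, consider the function equal to $w$ in $B_t$ and to $u$ outside. For almost every $t$, the Taylor fields of $w$ and $u$ are approximately continuous and equal at $\Hn$-almost every point of $\partial B_t\setminus U$. The singular set of the new function in $\overline B_t$ is then contained in $\partial B_t\cap U$. With $M:=M(r)r^{1-n}\le\eta$, we can choose such a $t$ so that
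\[
\Hn(\partial B_t\cap U)\le C\tau^{-n-1}|U|\le C\tau^{-n-1}M^{n/(n-1)}\le\tau^nM.
\]
Scaling back and using \eqref{eq:quasi}, we obtain
\begin{equation}\label{eq:decay2}
\Phi(\tau r)\le C\tau^n\Phi(r)+CF^2r^n.
\end{equation}
Here $C$ does not depend on $\tau$, and we fix $\tau$ with $C\tau\le\frac12$.

\textit{Proof of \eqref{eq:decay} in case (b).} We apply Lemma \ref{le:replace} to the rescaling of $(1-\chi_{K_\St})u$, whose singular set has length at most $C\eta$. The Euler equation is \eqref{eq:EL} with $\alpha v_\St$ in place of $\alpha$. The rescaled stripes have area at most $C\eta^2$ in $B_1$. By the Cauchy--Schwarz inequality and $\kappa^2\le\kappa$, their contribution to the rescaled equation is at most $C\eta(1+\lambda)^{1/2}\|\varphi\|_{C^m}$. Hence \eqref{eq:approxEL} holds as before.

Since $n=2$, the balls of $U$ and the rescaled stripes meeting $B_1$ have total diameter at most $C\eta$. So the circle $\partial B_t$ misses all their closures for a set of $t\in(t_1,t_2)$ of positive measure. For almost every such $t$, the traces of $\nabla^jw$ and $\nabla^ju$ on $\partial B_t$ agree for $j<m$. Replacing $u$ by $w$ in $B_t$ and deleting the stripes inside $B_t$ therefore gives an admissible pair, and minimality yields \eqref{eq:decay2} again.

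\textit{Iteration.} Let $r_k=\tau^k\rho$ and $\psi_k:=\Phi(r_k)/(\beta r_k^{n-1})$, so that $M(r_k)\le\psi_kr_k^{n-1}$. If the hypothesis of \eqref{eq:decay} holds at $r_k$, then $\psi_{k+1}\le\frac12\psi_k+C_2\eta_1\tau^k$, with $C_2=C_1\tau^{1-n}$. If it holds at $r_0,\dots,r_{k-1}$, it follows that
\begin{equation}\label{eq:iteration}
\psi_k\le2^{-k}(\psi_0+4C_2\eta_1).
\end{equation}
We require $(1+4C_2)\eta_1\le\eta$. If (b) fails, then $\psi_0<\eta_1$, and by induction \eqref{eq:iteration} holds for all $k$. This is impossible, since $M(r)\ge2\ve$ for every $r>0$.

In case (a) we have $\psi_0\le C_3$ by \eqref{eq:upper}. Choose $k_0$ with $2^{-k_0}(C_3+4C_2)\le\eta$, and require $\eta_1\le\eta\tau^{(n-1)k_0}$. Suppose that $M(\rho)<\eta_1\rho^{n-1}$. Then the hypothesis of \eqref{eq:decay} holds at $r_k$ for $k\le k_0$ by assumption, and for $k>k_0$ by induction and \eqref{eq:iteration}. Hence $M(r_k)r_k^{1-n}\to0$. This cannot happen if $S_u$ has density one at $x$, so (a) holds at such points. They are dense in $K(u)$, and for a general $x\in K(u)$ we pass to the limit using slightly smaller balls with nearby centers.
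\end{proof}

\subsection*{Absence of false edges}
The natural length scale of the functional is
\[
h:=\alpha^{1/(2m)}.
\]
We show that no edge appears where $f$ is close to a polynomial at this scale.

\begin{proposition}\label{pr:false}
There are $L>1$ and $\eta_2>0$, depending only on $n$ and $m$, with the following property. Let $u$ be a local minimizer and $B_{Lh}(x)\subset\Omega$. If
\[
\|f-p\|^2_{L^\infty(B_{Lh}(x))}\le\eta_2\,\beta/h\qquad\text{for some }p\in\Pol,
\]
then $x\notin K(u)$.
\end{proposition}

\begin{proof}
The function $u-p$ is a local minimizer for the datum $f-p$, so we may take $p=0$ and $x=0$. Let $\rho=Lh$, with $L\ge20$ and $L\eta_2\le\eta_1$. The set $B_\rho\setminus B_{\rho/2}$ contains $\lfloor L/10\rfloor$ disjoint annuli of width $5h$. By \eqref{eq:upper}, one of them, $A=\{t-2h<|y|<t+3h\}$, satisfies $\Phi(u;A)\le CL^{-1}\beta\rho^{n-1}$.

Cover $A':=\{t\le|y|\le t+h\}$ by balls of radius $h/2$, centered in $A'$, whose doubles have bounded overlap. Let $\omega$ be the union of the sets given by Lemma \ref{le:interpolation} in the doubles. It has perimeter at most $C\Hn(S_u\cap A)$ and, since $h^{2m}=\alpha$,
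\[
\sum_{j=0}^mh^{2j}\int_{A'\setminus\omega}|\nabla^ju|^2\le C\Phi(u;A).
\]
Let $\zeta$ be smooth, with $\zeta=0$ in $B_t$, $\zeta=1$ outside $B_{t+h}$, and $|\nabla^j\zeta|\le Ch^{-j}$ for $j\le m$. The function $w:=\zeta(1-\chi_\omega)u$ belongs to $\G(\Omega)$ by (F1), and it equals $u$ outside $\overline B_{t+2h}$. By the Leibniz rule, $\Phi(w;B_{t+3h})\le C\Phi(u;A)$. Now \eqref{eq:quasi} gives
\[
\Hn(S_u\cap B_{\rho/2})\le C(L^{-1}+L\eta_2)\rho^{n-1}.
\]
We choose $L$ large and then $\eta_2$ small, so that the right-hand side is less than $\eta_1(\rho/2)^{n-1}$. Proposition \ref{pr:density}(a) shows that $0\notin K(u)$.
\end{proof}

\subsection*{Main result on existence}

\begin{theorem}\label{th:existence}
Let $m\ge1$ and $n\ge2$. Let $u$ be a local minimizer and $K=K(u)$. Then:
\begin{enumerate}[(a)]
\item $\Hn(K\triangle S_u)=0$, and in particular $K$ is countably rectifiable;
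\item $u\in W^{2m,p}_{\rm loc}(\Omega\setminus K)$ for all $p<\infty$, and $u+\alpha(-\Delta)^mu=f$ in $\Omega\setminus K$;
\item if $x\in K$, $B_\rho(x)\subset\Omega$ and $\rho\|f\|_{L^\infty}^2\le\eta_1\beta$, then
\[
\eta_1\rho^{n-1}\le\Hn(K\cap B_\rho(x))\le C\rho^{n-1}.
\]
\end{enumerate}
The functional $\mathcal E$ attains its minimum, $\min\mathcal E=\min\F$, and $(K(u),u)$ is a minimizing pair for every minimizer $u$ of $\F$.
\end{theorem}

\begin{proof}
The set $S_u\setminus K$ is negligible by the definition of $K$. A set of finite $\Hn$-measure has density zero at $\Hn$-almost every point of its complement \cite[Section 2.9]{AFP}. By Proposition \ref{pr:density}(a), $S_u$ has positive lower density at every point of $K$. This proves (a), and (c) follows from the same proposition and \eqref{eq:upper}. Lemma \ref{le:repair} gives $u\in H^m_{\rm loc}(\Omega\setminus K)$, so (b) follows from \eqref{eq:EL} and interior elliptic regularity.

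By Lemma \ref{le:compact}, $\F$ has a minimizer $u$. By (a) and (b), $\mathcal E(K(u),u)=\F(u)$. By \eqref{eq:weakstrong}, no pair has smaller energy.
\end{proof}

\section{Asymptotic analysis of thin stripes}\label{sec:asymptotic}

From now on $\kappa=\kappa(\ve)\in(0,1]$. We define $\F_\ve(u):=\inf_\St\J_\ve(u,\St)$ for $u\in H^m_0(\Omega)$, and $\F_\ve=+\infty$ on the rest of $L^1(\Omega)$. For a sequence $(u_\ve,\St_\ve)$ we abbreviate $K_{\St_\ve}$, $v_{\St_\ve}$, $\mu_{\St_\ve}$ to $K_\ve$, $v_\ve$, $\mu_\ve$. Functions are extended by zero outside $\Omega$.

A stripe with unit normal $\nu_i$ has volume $O(\ve^{n+1})$ and perimeter $O(\ve^{n-1})$. Its projection along a unit vector $\xi$ has area at most
\begin{equation}\label{eq:projection}
(2\ve)^{n-1}|\nu_i\cdot\xi|+C\ve^n.
\end{equation}

\subsection*{Lower bound}
This part holds for every choice of $\kappa$.

\begin{proposition}\label{pr:liminf}
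Let $\J_\ve(u_\ve,\St_\ve)$ be bounded along a sequence $\ve\to0$. Then a subsequence of $(u_\ve)$ converges in $L^1(\Omega)$ to some $u\in\G_0(\Omega)$, and for every open $A\subset\R^n$
\begin{equation}\label{eq:liminf}
\int_A|\nabla^mu|^2\le\liminf\int_Av_\ve|\nabla^mu_\ve|^2,\qquad \Hn(S_u\cap A)\le\liminf\mu_\ve(A).
\end{equation}
In particular, $\F_0(u)\le\liminf\J_\ve(u_\ve,\St_\ve)$. If $\J_\ve(u_\ve,\St_\ve)\to\F_0(u)$, then
\begin{equation}\label{eq:measures}
u_\ve\to u\ \text{in }L^2(\Omega),\qquad v_\ve|\nabla^mu_\ve|^2dx\rightharpoonup|\nabla^mu|^2dx,\qquad\mu_\ve\rightharpoonup\Hn\llcorner S_u,
\end{equation}
where the measures converge against bounded continuous functions.
\end{proposition}

\begin{proof}
There are $O(\ve^{1-n})$ stripes, so $|K_\ve|\le C\ve^2$ and $K_\ve$ has bounded perimeter. Lemma \ref{le:compact}, applied to $\tilde u_\ve:=(1-\chi_{K_\ve})u_\ve$, gives the compactness and the first inequality. It also gives $T_{\tilde u_\ve}\to T_u$ a.e.

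Fix $|\xi|=1$, an open set $A'\Subset A$ and $t>0$. For a line $\ell$ parallel to $\xi$, let $N_\ve(\ell)$ be the number of stripes that meet $\ell\cap A'$, and let $e_\ve(\ell):=\int_\ell|\nabla^m\tilde u_\ve|^2$. By \eqref{eq:projection} and Fatou's lemma,
\[
\int\liminf(N_\ve+te_\ve)\,d\ell\le\liminf\mu_\ve(A)+Ct.
\]
For almost every $\ell$, choose a subsequence that realizes the lower limit and along which $N_\ve(\ell)$ is a constant $N$. The stripes are convex, so they cut $\ell$ in $N$ intervals of length $O(\ve)$. We may assume that these shrink to at most $N$ points. On each compact interval of $\ell\cap A'$ that avoids these points, $T_{\tilde u_\ve}$ is eventually of class $H^1$, has a derivative bounded in $L^2$, and converges a.e.\ to $T_u$. Hence $T_u$ has at most $N$ jumps on $\ell\cap A'$. By (F2), letting $t\to0$ and $A'\uparrow A$,
\[
\int_{S_u\cap A}|\nu\cdot\xi|\,d\Hn\le\liminf\mu_\ve(A).
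\]
The right-hand side is superadditive on disjoint open sets. We may therefore take the supremum over a countable dense set of directions $\xi$ under the integral sign \cite[Proposition 1.16]{Br}. This gives the second inequality of \eqref{eq:liminf}.

If the energies converge to $\F_0(u)$, then each of their three terms converges, because each is lower semicontinuous. Together with \eqref{eq:liminf}, this gives \eqref{eq:measures}.
\end{proof}

\subsection*{Upper bound}
We need the following density result, whose proof is in the Appendix.

\begin{lemma}\label{le:polyhedral}
Let $u\in\G_0(\Omega)$. There are finite unions $\Sigma_k$ of closed $(n-1)$-simplices and functions $w_k\in C^m(\R^n\setminus\Sigma_k)$, with compact support in $\Omega$ and bounded derivatives of order less than $m$, such that $w_k\to u$ in $L^2(\Omega)$ and
\[
\limsup_k\Big(\frac\alpha2\int|\nabla^mw_k|^2+\beta\,\Hn(\Sigma_k)\Big)\le\frac\alpha2\int|\nabla^mu|^2+\beta\,\Hn(S_u).
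\]
\end{lemma}

\begin{proposition}\label{pr:limsup}
If $\kappa=o(\ve^{4m-2})$, then for every $u\in\G_0(\Omega)$ there are pairs $(u_\ve,\St_\ve)$ with $u_\ve\to u$ in $L^2(\Omega)$ and $\limsup\J_\ve(u_\ve,\St_\ve)\le\F_0(u)$.
\end{proposition}

\begin{proof}
Fix a pair $(\Sigma,w)$ from Lemma \ref{le:polyhedral}. Cover each simplex of $\Sigma$ by the cubes of a grid of side $2\ve$ in its hyperplane. The corresponding stripes satisfy $(2\ve)^{n-1}\#\St_\ve\to\Hn(\Sigma)$, and $K_\ve$ contains the $\ve^2$-neighborhood of $\Sigma$. Let $\zeta_\ve$ be smooth, equal to $0$ near $\Sigma$ and to $1$ outside this neighborhood, with $|\nabla^j\zeta_\ve|\le C\ve^{-2j}$. Then $u_\ve:=\zeta_\ve w$ belongs to $H^m_0(\Omega)$, equals $w$ outside $K_\ve$, and tends to $w$ in $L^2$. Moreover,
\[
\kappa\int_{K_\ve}|\nabla^mu_\ve|^2\le C\kappa\,\ve^{-4m}|K_\ve|+C\int_{K_\ve}|\nabla^mw|^2\le C\kappa\,\ve^{2-4m}+o(1)\to0.
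\]
A diagonal argument concludes the proof.
\end{proof}

\subsection*{Necessity of the condition on $\kappa$}

\begin{proposition}\label{pr:necessity}
Let $\kappa\ge c\,\ve^{4m-2}$, with $c>0$, along a sequence $\ve\to0$, and let $u=\chi_Q$ for a cube $Q\Subset\Omega$. Then there are no pairs $(u_\ve,\St_\ve)$ with $u_\ve\to u$ in $L^1(\Omega)$ and $\J_\ve(u_\ve,\St_\ve)\to\F_0(u)$ along this sequence.
\end{proposition}

\begin{proof}
Suppose that such pairs exist. By \eqref{eq:measures}, $\int v_\ve|\nabla^mu_\ve|^2\to0$ and $\mu_\ve\rightharpoonup\Hn\llcorner\partial Q$. Choose coordinates and a box $A=I\times(-d,d)\Subset\Omega$ near whose closure $u=\chi_{\{x_n>0\}}$. For $s\in I$, let $N_\ve(s)$ be the number of stripes that meet the segment $\ell_s:=\{s\}\times(-d,d)$.

Along a subsequence, for almost every $s$, we have $u_\ve\to u$ in $L^1(\ell_s)$ and $\int_{\ell_s}v_\ve|\partial_n^mu_\ve|^2\to0$. Since $u$ jumps on $\ell_s$, it follows that $N_\ve(s)\ge1$ for small $\ve$. On the other hand, summing \eqref{eq:projection} over the stripes that meet $A$,
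\[
\int_IN_\ve\,ds\le(2\ve)^{n-1}\sum_i|\nu_i\cdot e_n|+o(1),\qquad(2\ve)^{n-1}\sum_i1\le|I|+o(1).
\]
Hence $N_\ve\to1$ in $L^1(I)$ and $(2\ve)^{n-1}\sum_i(1-|\nu_i\cdot e_n|)\to0$. In particular, the projections of the stripes with $|\nu_i\cdot e_n|<\frac12$ have total area tending to zero.

So there are a point $s$ as above and a further subsequence along which $\ell_s$ meets exactly one stripe, in an interval $(a_\ve,b_\ve)$ of length at most $4\ve^2$. This interval must converge to the jump point $0$. Write $g_\ve=u_\ve(s,\cdot)$. On $(-d,a_\ve)$ and on $(b_\ve,d)$, the derivative $g_\ve^{(m)}$ tends to zero in $L^2$, and $g_\ve$ tends in $L^1$ to $0$ and to $1$, respectively. Thus $g_\ve^{(j)}(a_\ve)\to0$ for $j<m$, and $g_\ve(b_\ve)\to1$. But Taylor's formula gives
\[
|g_\ve(b_\ve)|\le o(1)+C\ve^{2m-1}\|g_\ve^{(m)}\|_{L^2(a_\ve,b_\ve)}=o(1)+\ve^{2m-1}\kappa^{-1/2}\,o(1)\to0,
\]
a contradiction.
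\end{proof}

\subsection*{Main result on the limit of thin stripes}

\begin{theorem}\label{th:gamma}
Let $m\ge1$ and $n\ge2$. As $\ve\to0$,
\[
\boxed{\ \F_\ve\ \text{$\Gamma$-converges to }\F_0\text{ in }L^1(\Omega)\quad\Longleftrightarrow\quad\kappa=o(\ve^{4m-2}).\ }
\]
Moreover, let $(u_\ve,\St_\ve)$ minimize $\J_\ve$.
\begin{enumerate}[(a)]
\item If $\kappa=o(\ve^{4m-2})$, then $\min\J_\ve\to\min\F_0$, and every sequence $\ve\to0$ has a subsequence along which \eqref{eq:measures} holds for a minimizer $u$ of $\F_0$. If $n=2$, then along this subsequence $K_\ve$ converges to $K(u)$ in $\Omega$: every point of $K(u)$ is a limit of points of $K_\ve$, and every cluster point in $\Omega$ of a sequence $x_\ve\in K_\ve$ belongs to $K(u)$.
\item If $\kappa/\ve^2\to\infty$, then $\ve^{n-1}\#\St_\ve\to0$, and $u_\ve$ converges in $L^2(\Omega)$ to the solution $u^0\in H^m_0(\Omega)$ of $u^0+\alpha(-\Delta)^mu^0=f$. If $n=2$, each compact subset of $\Omega$ meets no stripe for small $\ve$.
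\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence follows from Propositions \ref{pr:liminf}, \ref{pr:limsup} and \ref{pr:necessity}. Since $\min\J_\ve\le\frac12\int f^2$, the first two of these propositions also give the first assertion of (a).

Let $n=2$. The convergence of $\mu_\ve$ shows that every point of $K(u)$ is a limit of centers of stripes. Conversely, suppose that $x_\ve\in K_\ve$ converges to $x\in\Omega\setminus K(u)$. By Theorem \ref{th:existence}(b), $u$ is of class $C^m$ near $x$. For small $\rho$, Proposition \ref{pr:density}(b) in $B_\rho(x_\ve)$ and \eqref{eq:measures} give
\[
\eta_1\beta\rho\le\int_{B_{2\rho}(x)}\big(u^2+\alpha|\nabla^mu|^2\big)\le C\rho^2,
\]
which is impossible. This proves (a).

In case (b) we have
\[
\int_{K_\ve}|\nabla^mu_\ve|\le C\big(|K_\ve|/\kappa\big)^{1/2}\le C\ve\kappa^{-1/2}\to0.
\]
Let $u$ be the limit of a subsequence, as in Proposition \ref{pr:liminf}. Its distributional derivative $\nabla^mu$ is then the weak $L^2$-limit of $(1-\chi_{K_\ve})\nabla^mu_\ve$. So $u\in H^m(\R^n)$, and $u\in H^m_0(\Omega)$ because $u$ vanishes outside the Lipschitz domain $\Omega$. Comparison with $(u^0,\emptyset)$ gives
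\[
\F_0(u)+\beta\limsup(2\ve)^{n-1}\#\St_\ve\le\limsup\J_\ve(u_\ve,\St_\ve)\le\F_0(u^0).
\]
Since $u^0$ is the unique minimizer of $\F_0$ on $H^m_0(\Omega)$, we conclude that $u=u^0$, that $\ve^{n-1}\#\St_\ve\to0$, and that \eqref{eq:measures} holds. For $n=2$, the argument used in (a) shows that the stripes have no cluster point in $\Omega$.
\end{proof}

\begin{remark}
The topological expansion of \cite{ABSM} is derived for fixed $\kappa$. Theorem \ref{th:gamma} shows that, for fixed $\alpha$ and $\beta$, the contrast has to be decreased together with $\ve$ if the minimizers are to retain any edges. For $m=1,2,3$, the Mumford--Shah limit requires $\kappa=o(\ve^2)$, $o(\ve^6)$ and $o(\ve^{10})$, respectively.
\end{remark}

\section{Detection of edges}\label{sec:edges}

We now compare the edge set of a minimizer with the true edges of the datum.

\begin{assumption}[Edges of order $j$]\label{ass:edges}
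Let $0\le j<m$, let $\Sigma$ be relatively closed in $\Omega$, and let $f_0\in L^\infty(\Omega)$. There are $\Lambda\ge1$ and $r_0>0$ such that, for every ball $B=B_r(x)\subset\Omega$ with $r\le r_0$:
\begin{enumerate}[(i)]
\item $\Hn(\Sigma\cap B)\le\Lambda r^{n-1}$;
\item $\|f_0-q\|_{L^\infty(B)}\le\Lambda r^{j+1}$ for a function $q$ that agrees with an element of $\Pol$ on each component of $B\setminus\Sigma$;
\item if $x\in\Sigma$, then $\int_B|f_0-p|^2\ge\Lambda^{-1}r^{n+2j}$ for all $p\in\Pol$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{re:example}
Let $\Omega_1,\dots,\Omega_N\subset\Omega$ be disjoint Lipschitz domains whose closures cover $\Omega$, and let $\Sigma=\Omega\cap\bigcup_i\partial\Omega_i$. Let $f_0=f_i$ on $\Omega_i$, with $f_i\in C^{j,1}(\R^n)$. Suppose that, for $i\ne k$, the Taylor polynomials of degree $j$ of $f_i$ and $f_k$ differ at every point of $\overline\Omega_i\cap\overline\Omega_k$. Then Assumption \ref{ass:edges} holds.

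Indeed, (i) is clear, and (ii) is Taylor's formula. If $x\in\Sigma$, then two of the domains each fill a fixed fraction of $B_r(x)$. By compactness, their Taylor polynomials at $x$ differ by at least $cr^{j+n/2}$ in $L^2(B_r(x))$. So (iii) follows for small $r$ from \eqref{eq:remez}.
\end{remark}

Recall that $h=\alpha^{1/(2m)}$. The second natural parameter is the \emph{contrast threshold}
\[
\sigma:=(\beta/h)^{1/2}.
\]

\begin{theorem}\label{th:edges}
Let Assumption \ref{ass:edges} hold, and let $L$ be the constant of Proposition \ref{pr:false}. There is $c=c(n,m,\Lambda)\in(0,1)$ with the following property. Suppose that $\|f-f_0\|_{L^\infty(\Omega)}\le\delta$, $Lh\le r_0$, and
\begin{equation}\label{eq:window}
\delta+h^{j+1}\le c\,\sigma,\qquad\sigma\le c\,h^j.
\end{equation}
Let $u$ be a local minimizer. Then, for every $x$ with $B_{Lh}(x)\subset\Omega$,
\[
x\in K(u)\ \Longrightarrow\ \operatorname{dist}(x,\Sigma)<Lh,\qquad\quad x\in\Sigma\ \Longrightarrow\ \operatorname{dist}(x,K(u))<h.
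\]
If $j\ge1$ and $\delta$ is small, the hypotheses are satisfied for
\begin{equation}\label{eq:choice}
h=(2\delta/c^2)^{1/j},\qquad\alpha=h^{2m},\qquad\beta=c^2h^{2j+1}.
\end{equation}
If $j=0$ and $\delta\le c^2/2$, they are satisfied for every small $h$, with $\alpha=h^{2m}$ and $\beta=c^2h$.
\end{theorem}

\begin{proof}
Suppose that $B_{Lh}(x)$ misses $\Sigma$. By (ii) and \eqref{eq:window}, there is $p\in\Pol$ with
\[
\|f-p\|_{L^\infty(B_{Lh}(x))}\le\delta+\Lambda(Lh)^{j+1}\le\Lambda L^mc\,\sigma.
\]
If $\Lambda L^mc\le\eta_2^{1/2}$, Proposition \ref{pr:false} gives $x\notin K(u)$.

Now let $x\in\Sigma$, and suppose that $B=B_h(x)$ misses $K(u)$, so that $u\in H^m(B)$. We replace $u$ in $B$ by the function $q$ of (ii). The singular set of the new function in $\overline B$ lies in $(\Sigma\cap B)\cup\partial B$. By minimality, (i) and \eqref{eq:window},
\[
\int_B(u-f)^2+h^{2m}|\nabla^mu|^2\le C(\delta+\Lambda h^{j+1})^2h^n+C\Lambda\beta h^{n-1}\le C\Lambda^2\sigma^2h^n.
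\]
By Poincar\'e's inequality, there is $p\in\Pol$ with $\int_B|u-p|^2\le Ch^{2m}\int_B|\nabla^mu|^2$. Together with (iii), this gives
\[
\Lambda^{-1}h^{n+2j}\le\int_B|f_0-p|^2\le C\Lambda^2\sigma^2h^n\le C\Lambda^2c^2h^{n+2j},
\]
which is false for small $c$. Finally, the stated choices give $\sigma=ch^j$ and $\delta\le c^2h^j/2$, so \eqref{eq:window} holds as soon as $h\le c^2/2$.
\end{proof}

\begin{remark}
The rate $\delta^{1/j}$ cannot be improved by any method. Let $0\in\Omega$ and $j\ge1$. The functions $x_n^j\chi_{\{x_n>0\}}$ and $x_n^j\chi_{\{x_n>t\}}$ satisfy Assumption \ref{ass:edges} with constants independent of $t>0$. Their edges are at distance $t$, while the functions differ by at most $t^j$.
\end{remark}

\subsection*{Application to qPAT}
Let $\partial\Omega$ be smooth. Let the absorption $\mu_a>0$ and the diffusion $D>0$ be constant on each component of $\Omega\setminus\Sigma$, where $\Sigma$ is a finite union of disjoint, compact, connected, smooth hypersurfaces without boundary in $\Omega$. We assume that at least one coefficient jumps across each of them, and we denote by $\Sigma_a$ the union of those across which $\mu_a$ jumps. For a smooth illumination $g>0$, the fluence $\phi$ solves
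\[
-\nabla\cdot(D\nabla\phi)+\mu_a\phi=0\ \text{ in }\Omega,\qquad\phi=g\ \text{ on }\partial\Omega.
\]
For a constant Gr\"uneisen coefficient, the exact datum is the absorbed energy $f_0=\mu_a\phi$.

\begin{corollary}\label{co:qpat}
Let $m\ge3$, let $\|f-f_0\|_{L^\infty(\Omega)}\le\delta$ with $\delta$ small, and let $u$ be a minimizer of $\F$ or of $\F_0$. Outside an $O(h)$-neighborhood of $\partial\Omega$, the following holds.
\begin{enumerate}[(a)]
\item With the parameters \eqref{eq:choice} for $j=2$, the sets $K(u)$ and $\Sigma$ lie within distance $O(\delta^{1/2})$ of each other.
\item With the parameters of Theorem \ref{th:edges} for $j=0$, the sets $K(u)$ and $\Sigma_a$ lie within distance $O(h)$ of each other, for every small $h$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the maximum principle and the regularity theory of transmission problems, $\phi$ is positive and Lipschitz on $\overline\Omega$, and it is smooth up to the boundary in each component of $\Omega\setminus\Sigma$. Hence $f_0$ jumps at every point of $\Sigma_a$ and is Lipschitz across $\Sigma\setminus\Sigma_a$. As observed in \cite{NS}, in each component we have $\Delta f_0=(\mu_a/D)f_0$, so $\Delta f_0$ jumps at every point of $\Sigma\setminus\Sigma_a$. Remark \ref{re:example} therefore applies to $\Sigma$ with $j=2$, and to $\Sigma_a$ with $j=0$. Theorem \ref{th:edges} gives both assertions.
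\end{proof}

\section*{Conclusion}
For every order, the thin stripe method approximates a free discontinuity problem that has piecewise smooth solutions, and these solutions locate the jumps of the data and of their derivatives at the optimal rate. In the plane, the stripes of the discrete minimizers converge to the same edges.

Three points are not settled here. We do not identify the limit when $\kappa$ lies between the orders $\ve^{4m-2}$ and $\ve^2$; we show only that it is not $\F_0$. We do not prove smoothness of the edge set. Finally, our results concern minimizers, and they do not assert that the greedy algorithms of \cite{ABSM} reach one.

\appendix
\section{Proof of Lemma \ref{le:polyhedral}}

We call the sum of the last two terms of $\F_0$ the \emph{energy}. We modify $u$ in several steps. Each step changes $u$ in $L^2$, and increases its energy, by arbitrarily small amounts. The use of penalized minimizers follows \cite{BCP}, and for $m=1$ the result is essentially that of \cite{CT}.

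\medskip
\textit{Step 1: bounded derivatives.} Let $g$ be a component of $T_u$, and set $g_R:=\min\{(|g|-R)_+,1\}$. Its total variation is at most
\[
\int_{\{|g|>R\}}|\nabla g|+\Hn\big(\{x\in J_g:\max|g^\pm(x)|>R\}\big),
\]
which tends to zero as $R\to\infty$, since the traces $g^\pm$ are finite. By the coarea formula, there is $t\in(R,R+1)$ such that $\{|g|>t\}$ has small perimeter. Its measure is also small. We set $u$ equal to zero on the union of these sets over all components $g$. The Taylor field then becomes bounded, and so do the derivatives of order less than $m$.

If $u$ is of class $C^m$ outside a compact set $K$, the classical coarea formula lets us choose $t$ so that $\Hn(\{|g|=t\}\setminus K)$ is small as well. In that case the new function is of class $C^m$ outside a compact set, obtained by adding to $K$ a set of small $\Hn$-measure.

\medskip
\textit{Step 2: compact support.} Since $\Omega$ is Lipschitz, there is a smooth compactly supported vector field $X$ such that $\Theta_t=\mathrm{id}+tX$ maps $\overline\Omega$ into $\Omega$ for small $t>0$. After Step 1, all derivatives of $u$ of order less than $m$ are in $SBV\cap L^\infty$. By the chain rule, $u\circ\Theta_t^{-1}$ belongs to $\G_0(\Omega)$ and has singular set $\Theta_t(S_u)$. It converges to $u$ in $L^2$ and in energy as $t\to0$. So we may assume that $u$ is bounded and has compact support in $\Omega$.

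\medskip
\textit{Step 3: a closed singular set.} Let $w_k$ minimize $\F$ with the datum $u$ and the parameters $\alpha/k$ and $\beta/k$. Comparison with $u$ shows that $w_k\to u$ in $L^2$, and that the energy of $w_k$ does not exceed that of $u$. By Lemma \ref{le:compact}, both terms of the energy converge. Hence $\nabla^mw_k\to\nabla^mu$ strongly in $L^2$.

Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}u$, and a smooth open set $V$ with $\operatorname{supp}\nabla\zeta\subset V\Subset\Omega\setminus\operatorname{supp}u$. The datum vanishes near $\overline V$, and the length scale $(\alpha/k)^{1/(2m)}$ tends to zero. By Proposition \ref{pr:false}, $K(w_k)$ misses $V$ for large $k$. Thus $w_k\to0$ in $H^m(V)$, and $\zeta w_k$ converges to $u$ in $L^2$ and in energy. By Theorem \ref{th:existence}, $\zeta w_k$ is of class $C^m$ outside the compact rectifiable set $K(w_k)\cap\operatorname{supp}\zeta$, whose measure is at most $\Hn(S_{w_k})$.

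Fix $\eta>0$ and apply Step 1 again. We may now assume that $u$ has compact support in $\Omega$, that its derivatives of order less than $m$ are bounded, and that it is of class $C^m$ outside a compact set $K$. The set $K$ is rectifiable up to a subset of measure less than $\eta$, and from now on we count $\Hn(K)$ in the energy.

\medskip
\textit{Step 4: flattening.} By rectifiability and a covering argument, there are finitely many disjoint sets $\Gamma_i$ with
\[
\Hn\Big(K\triangle\bigcup_i\Gamma_i\Big)\le2\eta,
\]
each of which is, in suitable coordinates, the graph $x_n=g_i(x')$ of a $C^1$ function over a closed cube $I_i$. Let $\Gamma_i'$ be the part of $\Gamma_i$ over a slightly smaller closed cube, so that $\Hn(K\setminus\bigcup_i\Gamma_i')\le3\eta$. For small $d$, the open sets
\[
R_i:=\{x'\in\operatorname{int}I_i,\ |x_n-g_i(x')|<d\}
\]
have disjoint closures. Fix $\zeta_i\in C_c^\infty(R_i)$, with values in $[0,1]$ and equal to $1$ near $\Gamma_i'$.

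For small $t>0$, let $g_{i,t}$ be a piecewise affine function with $|g_{i,t}-g_i|\le t/2$ and $|\nabla g_{i,t}-\nabla g_i|\le t$. Its graph $\Pi_i$ divides $R_i$ into an upper part $R_i^+$ and a lower part $R_i^-$. Put $\Theta_i^\pm(x):=x\pm t\zeta_i(x)e_n$, and define
\[
w:=u\circ\Theta_i^\pm\ \text{ in }R_i^\pm,\qquad w:=u\ \text{ outside }\bigcup_iR_i.
\]
The maps $\Theta_i^\pm$ are diffeomorphisms of $R_i$ that converge smoothly to the identity as $t\to0$. Since all derivatives of $u$ up to order $m$ are in $L^2$, we have $w\to u$ and $\nabla^mw\to\nabla^mu$ in $L^2$. For small $t$, the support of $w$ is compact in $\Omega$, and $\sum_i\Hn(\Pi_i)\le\Hn(K)+3\eta$.

The function $w$ is of class $C^m$ outside the union of the $\Pi_i$ and the compact set
\[
K':=\Big(K\setminus\bigcup_iR_i\Big)\cup\bigcup_{i,\pm}\big\{x\in\overline{R_i^\pm}:\ \Theta_i^\pm(x)\in K\big\}.
\]
No point $x\in\overline{R_i^\pm}$ is mapped into $\Gamma_i'$. Indeed, such a point would lie within distance $t$ of $\Gamma_i'$, where $\zeta_i=1$. It would then satisfy $x_n=g_i(x')\mp t$, which places it on the other side of $\Pi_i$. Hence
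\[
\Hn(K')\le C\Hn\Big(K\setminus\bigcup_i\Gamma_i'\Big)\le C\eta,
\]
with $C=C(n)$.

\medskip
\textit{Step 5: removal of the remainder.} Since $K'$ is compact, it can be covered by finitely many open cubes of total perimeter at most $C\eta$ and of arbitrarily small total volume. We set $w=0$ in these cubes. This does not increase $\int|\nabla^mw|^2$, and it changes $w$ arbitrarily little in $L^2$. The result is of class $C^m$ outside the union $\Sigma$ of the $\Pi_i$ and the boundaries of the cubes. This set is a finite union of simplices, and $\Hn(\Sigma)\le\Hn(K)+C\eta$. Since $\eta$ is arbitrary, the lemma is proved. \qed

\end{document}
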